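\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Exact Fully Entangled Fraction and Sharp Limits on Its Hawking Enhancement for Multiqubit States in Schwarzschild Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mi \emph{et al.} [arXiv:2412.02927] used a lower bound on the fully entangled fraction (FEF) to conclude that the Hawking effect can raise or lower the FEF of three-qubit X-type states, and can only raise that of W-like states. We treat the FEF itself. We obtain it in closed form for all X-type states of an even number $N$ of qubits, and for odd $N$ whenever it exceeds $(1+\sqrt2)/2^N$. For W-like states, we prove that the FEF strictly decreases with the Hawking temperature wherever it exceeds $1/2$, the value above which it certifies genuine multipartite entanglement. We also find the exact FEF of the W state for every temperature and Unruh mode. Finally, we consider arbitrary $N$-qubit states. With one observer near the horizon, the Hawking effect can raise the FEF only up to $4/7$. With $N\ge3$ and two or more such observers using the same frequency, it can raise the FEF only up to $1/2$. Both constants are optimal.
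\end{abstract}

\maketitle

\section{Introduction}

Quantum teleportation transfers an unknown state by means of shared entanglement and classical communication~\cite{Bennett}. For a resource state $\rho$ of two $d$-level systems, the standard protocol achieves the fidelity $(df+1)/(d+1)$. Here the fully entangled fraction (FEF) $f$ is the largest overlap of $\rho$ with a maximally entangled state~\cite{Horodecki}.

Xu extended the FEF to $N$ parties by maximizing the overlap with the GHZ state over local unitaries~\cite{Xu}. A value above $1/2$ certifies genuine multipartite entanglement~\cite{Acin,Guhne}. The maximization is difficult in general. For qubits, Xu solved it for the pure states $\alpha\ket{0\cdots0}+\beta\ket{1\cdots1}$ and for the states $(I+\lambda Z^{\otimes N})/2^N$.

An observer hovering outside a black hole detects thermal radiation~\cite{Hawking}. This acts as local noise and typically degrades the entanglement of Dirac fields~\cite{Alsing,Bruschi}. Local noise can nevertheless increase the FEF, as Badzi\c{a}g \emph{et al.} discovered for amplitude damping of two-qubit states~\cite{Badziag}. Wu \emph{et al.} found such an increase in Schwarzschild spacetime~\cite{Wu}. Very recently, Huang obtained exact teleportation bounds in that two-qubit setting, by optimizing the output FEF over all preparations obeying a threshold constraint~\cite{Huang}.

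The tripartite problem was taken up by Mi \emph{et al.}~\cite{Mi}. They replaced the FEF by a lower bound $f_l$, in which the local unitaries are restricted to Pauli matrices. They found that $f_l$ can rise or fall with the temperature for X-type states, and that it never falls for the W-like states they considered. The trend of a lower bound does not determine the trend of the FEF, however. The size of the possible enhancement, and its dependence on the number of observers near the horizon, were also left open.

In this paper we address these questions in the same model. We compute the FEF of X-type states exactly, which confirms the conclusion of Ref.~\cite{Mi} for them. For W-like states we show that the conclusion is reversed in the whole range $f>1/2$. We then determine, for arbitrary initial states, how high the Hawking effect can raise the FEF. In particular, it can carry a state across the value $1/2$ when one observer is near the horizon, but never when several observers using the same frequency are.

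Section II derives the FEF of $N$-qubit X-type states. Sections III, IV and V treat the Hawking effect on X-type, W-like and arbitrary states, respectively. Section VI concludes, and the longer proofs are in the Appendices.

\section{MULTIPARTITE FEF OF $N$-QUBIT STATES}

Let $N\ge2$ and $\ket\phi=(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$. Let $\mathcal G$ be the set of vectors $(U_1\otimes\cdots\otimes U_N)\ket\phi$ with unitary $U_i$. The multipartite FEF is~\cite{Xu}
\begin{equation}
f(\rho)=\max_{g\in\mathcal G}\bra g\rho\ket g .
\end{equation}
For a string $x\in\{0,1\}^N$, we write $\bar x$ for its complement, $|x|$ for its number of ones, and $g_x=\langle x|g\rangle$. The Pauli matrices are $X,Y,Z$.

Up to a global phase, every $g\in\mathcal G$ equals $(\bigotimes_i\ket{a_i}+e^{i\gamma}\bigotimes_i\ket{a_i^\perp})/\sqrt2$, where
\begin{equation*}
\ket{a_i}=\cos\chi_i\ket0+e^{i\varphi_i}\sin\chi_i\ket1,\qquad
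\ket{a_i^\perp}=\sin\chi_i\ket0-e^{i\varphi_i}\cos\chi_i\ket1,\qquad 0\le\chi_i\le\tfrac\pi2 .
\end{equation*}
With $A_x=\prod_{i:x_i=0}\cos\chi_i\prod_{i:x_i=1}\sin\chi_i$, this gives
\begin{equation}\label{gx}
|g_x|=\tfrac1{\sqrt2}\big|A_x+(-1)^{|x|}e^{i\gamma}A_{\bar x}\big| .
\end{equation}
Every one-qubit marginal of $g$ is $I/2$. For $N\ge3$, traceless operators $Q_i,R_j$ on two different qubits satisfy
\begin{equation}\label{corr}
\bra gQ_iR_j\ket g=\bra{a_i}Q\ket{a_i}\bra{a_j}R\ket{a_j}.
\end{equation}
We also set $u_i=\cos2\chi_i$ and $v_i=\sin2\chi_i$.

\begin{lemma}\label{diag}
Let $b_x$ be real numbers, and let $B_0$ and $B_1$ be their sums over the strings with even and odd $|x|$. Then
\begin{equation*}
\max_{g\in\mathcal G}\sum_xb_x|g_x|^2=\max\Big\{\max_x\frac{b_x+b_{\bar x}}2,\ \frac{B_0}{2^{N-1}},\ \frac{B_1}{2^{N-1}}\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
The product $D=A_xA_{\bar x}=\prod_i\sin\chi_i\cos\chi_i\ge0$ does not depend on $x$. By (\ref{gx}),
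\begin{equation*}
|g_x|^2=\tfrac12(A_x-A_{\bar x})^2+D\,[1+(-1)^{|x|}\cos\gamma].
\end{equation*}
Both terms are nonnegative. The first is symmetric under $x\leftrightarrow\bar x$, and the second depends only on the parity of $|x|$. Hence the probability distribution $|g_x|^2$ is a mixture of the uniform distributions on the pairs $\{x,\bar x\}$, on the even strings, and on the odd strings. This proves the upper bound. Each of these distributions occurs in $\mathcal G$: take $(\ket x+\ket{\bar x})/\sqrt2$, or apply a Hadamard gate to every qubit of $(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$.
\end{proof}

A state is of X type if its only nonzero entries are $p_x=\bra x\rho\ket x$ and $\rho_{x\bar x}=\bra x\rho\ket{\bar x}$~\cite{Rau}. For such a state, define
\begin{equation}
w=\max_x\Big[\frac{p_x+p_{\bar x}}2+|\rho_{x\bar x}|\Big],\qquad
B=\max_{j=0,1}\ \sum_{|x|\equiv j\ (\mathrm{mod}\,2)}\big(p_x+|\rho_{x\bar x}|\big).
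\end{equation}

\begin{theorem}\label{thX}
Every $N$-qubit X-type state satisfies
\begin{equation}\label{Xb}
w\le f(\rho)\le\max\{w,\,2^{1-N}B\}.
\end{equation}
(i) If $N$ is even, then $f(\rho)=w$.\\
(ii) If $N$ is odd, then $f(\rho)=w$ whenever $w$ or $f(\rho)$ exceeds $(1+\sqrt2)/2^N$.\\
(iii) If $\rho$ is diagonal, then $f(\rho)$ equals the upper bound in (\ref{Xb}).
\end{theorem}

\begin{proof}
The vectors $(\ket x+e^{i\gamma}\ket{\bar x})/\sqrt2$ give the lower bound. Put $b_x=p_x+|\rho_{x\bar x}|$. Since $2|g_xg_{\bar x}|\le|g_x|^2+|g_{\bar x}|^2$, we have $\bra g\rho\ket g\le\sum_xb_x|g_x|^2$, with equality for diagonal $\rho$. Lemma~\ref{diag} now gives the upper bound and (iii).

For even $N$, each parity class is a union of $2^{N-2}$ pairs $\{x,\bar x\}$, so $B\le2^{N-1}w$. For odd $N$, each parity class contains exactly one member of every pair. Summing
\begin{equation*}
b_x\le p_x+\sqrt{p_xp_{\bar x}}\le\tfrac12(1+\sqrt2)(p_x+p_{\bar x})
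\end{equation*}
over the class gives $B\le(1+\sqrt2)/2$, and (ii) follows.
\end{proof}

Some restriction is necessary for odd $N$: the uniform mixture of the even strings has $w=2^{-N}$ but $f=2^{1-N}$.

\begin{example}\label{ex1}
Suppose that the only coherence is $r=|\rho_{0\cdots0,1\cdots1}|$, and that $p_{0\cdots0}+p_{1\cdots1}\ge1/2$. Then
\begin{equation}\label{single}
f(\rho)=\tfrac12(p_{0\cdots0}+p_{1\cdots1})+r .
\end{equation}
\end{example}

Indeed, the right-hand side is at least $1/4+r$, while every other pair contributes at most $1/4$ to $w$. For odd $N$ we also have $2^{1-N}B\le(1+r)/4$. Example~\ref{ex1} and Theorem~\ref{thX}(iii) contain the two qubit families solved in Ref.~\cite{Xu}.

\section{HAWKING EFFECT ON THE FEF OF X-TYPE STATES IN SCHWARZSCHILD SPACETIME}

We use the model of Refs.~\cite{Wu,Mi}, in which each party holds one Unruh mode of a Dirac field, treated as a qubit. Some parties hover near the horizon, and the others stay in the asymptotically flat region. For a mode of frequency $\omega$ and Hawking temperature $T=1/(8\pi M)$, put
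\begin{equation}
c=c(T)=(e^{-\omega/T}+1)^{-1},\qquad s=1-c .
\end{equation}
As $T$ grows from $0$ to $\infty$, $c$ decreases strictly from $1$ to $1/2$. The Unruh states are~\cite{Wu}
\begin{align*}
\ket0_u&=c\ket{0000}-\sqrt{cs}\,\ket{0101}+\sqrt{cs}\,\ket{1010}-s\ket{1111},\\
\ket1_u&=q_R\big(\sqrt c\,\ket{1000}-\sqrt s\,\ket{1101}\big)+q_L\big(\sqrt c\,\ket{0001}+\sqrt s\,\ket{1011}\big),
\end{align*}
with $|q_R|^2+|q_L|^2=1$. Only the first mode, the exterior fermion, is detected. The phase of $q_R$ amounts to a local unitary, so we take $q_R=q\in[0,1]$ and write $\ell=(1-q^2)c$. Tracing out the other three modes gives the channel
\begin{equation}\label{channel}
\Lambda_c:\quad\proj0\mapsto c\proj0+s\proj1,\qquad\proj1\mapsto\ell\proj0+(1-\ell)\proj1,\qquad\ket0\bra1\mapsto q\sqrt c\,\ket0\bra1 .
\end{equation}
Let $\rho^S$ be the state obtained by applying (\ref{channel}) to each observer near the horizon. We write $f(T)=f(\rho^S)$, with the initial state and the mode parameters $\omega,q$ held fixed.

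The channel preserves the X form. It mixes the populations as in (\ref{channel}), and multiplies each coherence by $q\sqrt c$. Theorem~\ref{thX} therefore applies to $\rho^S$ for any number of observers near the horizon. For the states of Ref.~\cite{Mi}, Eq.~(\ref{single}) gives the following.

\begin{corollary}\label{corX}
Let Alice, Bob and Charlie share an X-type state whose only coherence is $r=|\rho_{000,111}|$, with Charlie near the horizon. Put $\Delta=p_{000}-p_{110}+(1-q^2)(p_{001}-p_{111})$. If $p_{110}+p_{111}+\Delta c\ge1/2$, then
\begin{equation}\label{fX}
f(T)=\tfrac12(p_{110}+p_{111}+\Delta c)+qr\sqrt c .
\end{equation}
\end{corollary}

Thus the lower bound of Ref.~\cite{Mi} is exact under the assumption made there. Suppose that this assumption holds at all temperatures and that $qr>0$. Since $df/dc=(\Delta+qr/\sqrt c)/2$, there are three cases. The FEF decreases with $T$ if $-\Delta\le qr$, increases if $-\Delta\ge\sqrt2\,qr$, and otherwise has a single maximum at $c=(qr/\Delta)^2$.

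The mode $q=1$, which was optimal in all examples of Ref.~\cite{Mi}, is not optimal in general. For $p_{000}=1/2$, $p_{001}=2/5$, $p_{111}=1/10$ and $r=1/5$, Eq.~(\ref{fX}) gives $f(0)=(9+4q-3q^2)/20$. This is largest at $q=2/3$.

\section{HAWKING EFFECT ON THE FEF OF W-LIKE STATES IN SCHWARZSCHILD SPACETIME}

A W-like state is any state supported on the span of $\ket{E_1}=\ket{100}$, $\ket{E_2}=\ket{010}$ and $\ket{E_3}=\ket{001}$. We write $r_{ij}=\bra{E_i}\rho\ket{E_j}$ and place Charlie near the horizon. Assuming $(1-\ell)r_{33}\ge1/2$, Ref.~\cite{Mi} obtained $f_l=(1-\ell)r_{33}/2$, which never decreases with $T$. The FEF behaves differently.

\begin{theorem}\label{thW}
For every W-like state, every $q$, and all $T_1<T_2$,
\begin{equation}
f(T_2)-\frac12\le\frac{c(T_2)}{c(T_1)}\Big[f(T_1)-\frac12\Big].
\end{equation}
In particular, $f$ strictly decreases wherever it exceeds $1/2$, and it cannot rise above $1/2$.
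\end{theorem}

The proof is in Appendix~\ref{appW}. The value $1/2$ cannot be lowered. For $\rho=\proj{001}$ and $1/2\le q^2<1$, Theorem~\ref{thX}(iii) gives $f(T)=(1-\ell)/2$, which increases with $T$ and tends to $1/2$ as $q\to1$.

We next compute the FEF. Assume that all $r_{ij}\ge0$. For pure states this can always be arranged by local phase rotations, which commute with (\ref{channel}). The populations of $\rho^S$ on $100,010,001,101,011,000$ are
\begin{equation*}
cr_{11},\quad cr_{22},\quad(1-\ell)r_{33},\quad sr_{11},\quad sr_{22},\quad\ell r_{33},
\end{equation*}
respectively. We denote them by $p^S_x$. The odd strings carry the total weight $P=c(r_{11}+r_{22})+(1-\ell)r_{33}$. The coherences $o_{ij}=\bra{E_i}\rho^S\ket{E_j}$ are
\begin{equation*}
o_{12}=cr_{12},\qquad o_{13}=q\sqrt c\,r_{13},\qquad o_{23}=q\sqrt c\,r_{23}.
\end{equation*}
The only other coherence is $\epsilon_{12}=\bra{101}\rho^S\ket{011}=sr_{12}$. We set $\epsilon_{13}=\epsilon_{23}=0$.

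\begin{theorem}\label{thWex}
For a W-like state with all $r_{ij}\ge0$,
\begin{equation}\label{Wlow}
f(T)\ge\tfrac14P+\tfrac12(o_{12}+o_{13}+o_{23}).
\end{equation}
Equality holds if there are numbers $\nu_{ij}\in[-\epsilon_{ij},o_{ij}]$ such that
\begin{equation}\label{Wcond}
p^S_x+p^S_{\bar x}-\sum_{i<j}(-1)^{x_i+x_j}\nu_{ij}\le\tfrac12P\qquad\text{for all }x .
\end{equation}
\end{theorem}

\begin{corollary}\label{corW}
Let the initial state be $\sqrt{(1-m)/2}\,(\ket{100}+\ket{010})+\sqrt m\,\ket{001}$. Suppose that $m\le1/3$, or that $m\le1/2$ and $q^2\ge1/2$. Then, at every temperature,
\begin{equation}
f(T)=\tfrac14\Big[m+(2-3m+q^2m)\,c+2q\sqrt{2m(1-m)c}\,\Big],
\end{equation}
which is strictly decreasing in $T$.
\end{corollary}

Both statements are proved in Appendix~\ref{appWex}.

\begin{example}
For the W state ($m=1/3$) and every Unruh mode,
\begin{equation}
f(T)=\tfrac1{12}\big[1+(3+q^2)\,c+4q\sqrt c\,\big].
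\end{equation}
\end{example}

For $q=1$, the FEF falls from the known value $3/4$~\cite{Acin} towards $(3+2\sqrt2)/12\approx0.486$. It crosses $1/2$ at $\omega/T=\ln[25/(3+8\sqrt6)]$. The Pauli bound $f_l$ equals $1/6$ throughout.

\begin{example}
Take the pure state of Corollary~\ref{corW} with $m=3/4$, and let $q=0.9$. These are parameters of Fig.~5 of Ref.~\cite{Mi}.
\end{example}

Here (\ref{Wlow}) gives $f(0)\ge(\sqrt{1/2}+0.9\sqrt{3/4})^2/4>0.55$. By Theorem~\ref{thW}, $f(T)<f(0)$ for every $T>0$, although $f_l$ strictly increases. The increase of $f_l$ therefore does not imply an increase of the FEF.

\section{HAWKING EFFECT ON THE FEF OF ARBITRARY STATES IN SCHWARZSCHILD SPACETIME}

We now drop all assumptions on the initial state. Throughout this section $0\le T_1<T_2$ and $y=\sqrt{c(T_2)/c(T_1)}$. We define
\begin{equation}
\theta(c)=\frac12+\frac{c}{6+4\sqrt{2+2c}} .
\end{equation}
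This function increases with $c$, from $\theta(1/2)\approx0.539$ to $\theta(1)=4/7$.

\begin{theorem}\label{thone}
Let one observer be near the horizon. For every $N\ge2$, every initial state and every $q$, the following hold.\\
(a) $\displaystyle f(T_2)\le\frac{1-y^2}2+\frac{2y^2(1+y)}{1+3y}\,f(T_1)$.\\
(b) $f(T_2)-f(T_1)\le(1-y^2)\min\{f(T_1),1/4\}<1/8$.\\
(c) If $f(T_2)\ge f(T_1)$, then $f(T_2)\le\theta(c(T_1))\le4/7$.

These bounds are sharp for every $N$. For $q=1$ and $T_1=0$, bound (a) is attained at every value $f(0)\in[4/13,3/4]$, and bound (b) is attained at $f(0)=1/4$. For $q^2\ge7/10$ and any $T_1>0$, there are X-type states with $df/dT>0$ at $T_1$ and with $f(T_1)$ arbitrarily close to $\theta(c(T_1))$.
\end{theorem}

The proof is in Appendix~\ref{appone}. The case $N=2$ is the setting of Refs.~\cite{Badziag,Wu,Huang}. It may overlap with the bounds of Ref.~\cite{Huang}, and we claim no priority for it. Theorem~\ref{thone} shows that the same constants govern every $N$.

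By (a), a state with $f(0)=1/2$ can reach $1/2+y^2(1-y)/(2+6y)$ and no more. This value tends to $(9+4\sqrt2)/28\approx0.5235$ as $T_2\to\infty$. Thus one observer near the horizon can carry a state across $1/2$. The next theorem shows that several observers cannot.

\begin{theorem}\label{thmany}
Let $N\ge3$, and let $n\ge2$ observers be near the horizon, with a common frequency $\omega$ and arbitrary parameters $q_j$. For every initial state with $f(T_2)>1/2$,
\begin{equation}\label{many}
f(T_2)-\frac12\le\Big[\frac{c(T_2)}{c(T_1)}\Big]^{n/2}\Big[f(T_1)-\frac12\Big].
\end{equation}
In particular, $f$ strictly decreases wherever it exceeds $1/2$, and it cannot rise above $1/2$. Neither the threshold $1/2$ nor the exponent $n/2$ can be improved.
\end{theorem}

The proof is in Appendix~\ref{appmany}. It uses the fact that the optimal GHZ vector is stationary under local rotations. If the frequencies differ, the ceiling $4/7$ of Theorem~\ref{thone}(c) still holds for any number of observers, as shown in Appendix~\ref{appone}.

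\section{Conclusion}

We have studied the Hawking effect on the multipartite FEF itself, rather than on a lower bound. For X-type states, the exact formula confirms that the FEF can both rise and fall. For W-like states, it falls wherever it certifies genuine multipartite entanglement, contrary to the trend of the bound used in Ref.~\cite{Mi}. For arbitrary states, any enhancement ends at $4/7$. It ends at $1/2$ once two of three or more parties are near the horizon and use the same frequency.

Three cases are not fully resolved. For odd $N$ and $f\le(1+\sqrt2)/2^N$, we have in general only the two-sided bound (\ref{Xb}). For W-like states violating (\ref{Wcond}), we have Theorem~\ref{thW} and the bound (\ref{Wlow}), but no closed form. Finally, the ceiling $\theta(c)$ holds for all $q$, but we have shown it to be sharp only for $q^2\ge7/10$.

\appendix

\section{Proof of Theorem~\ref{thW}}\label{appW}

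Fix $g\in\mathcal G$ and let $F(c)=\bra g\rho^S\ket g$. We show that
\begin{equation}\label{Wkey}
F-c\,F'\le\tfrac12 .
\end{equation}
The left-hand side is linear in $\rho$, so it suffices to consider a pure state $\sum_i\psi_i\ket{E_i}$. By (\ref{channel}),
\begin{equation*}
F=\big|\sqrt c\,(\bar g_{100}\psi_1+\bar g_{010}\psi_2)+q\,\bar g_{001}\psi_3\big|^2
+s\,|\bar g_{101}\psi_1+\bar g_{011}\psi_2|^2
+(1-q^2)|\psi_3|^2\big(s|g_{001}|^2+c|g_{000}|^2\big).
\end{equation*}
This has the form $F_0+F_1\sqrt c+F_2c$, and so $F-cF'=F_0+\frac12F_1\sqrt c$.

Put $a^2=|\psi_1|^2+|\psi_2|^2$, $b=|\psi_3|$, $h=|g_{001}|$ and $\mu^2=|g_{100}|^2+|g_{010}|^2$, with $a,\mu\ge0$. The Cauchy--Schwarz inequality gives
\begin{equation*}
F_0\le(|g_{101}|^2+|g_{011}|^2)\,a^2+h^2b^2,\qquad|F_1|\le2\mu hab .
\end{equation*}
The marginals of Charlie, Alice and Bob are all $I/2$. They give, respectively,
\begin{equation*}
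|g_{101}|^2+|g_{011}|^2+h^2\le\tfrac12,\qquad|g_{010}|^2+h^2\le\tfrac12,\qquad|g_{100}|^2+h^2\le\tfrac12 .
\end{equation*}
The last two inequalities imply $h^2\le(1-\mu^2)/2$. Using $a^2+b^2=1$, we obtain
\begin{equation*}
F-cF'\le\tfrac12-h^2a^2-\tfrac12\mu^2b^2+\mu hab
=\tfrac12-\tfrac12h^2a^2-\tfrac12(ha-\mu b)^2\le\tfrac12 .
\end{equation*}
This proves (\ref{Wkey}), which says that $(F-1/2)/c$ is nondecreasing in $c$. Its maximum over $g$ is then also nondecreasing in $c$, as claimed. \qed

\section{Proofs of Theorem~\ref{thWex} and Corollary~\ref{corW}}\label{appWex}

The vector $(\ket{100}+\ket{010}+\ket{001}+\ket{111})/2$ belongs to $\mathcal G$ and gives (\ref{Wlow}).

For the upper bound, fix $g\in\mathcal G$. The coherences $o=o_{12}$ and $\epsilon=\epsilon_{12}$ contribute $2\,\mathrm{Re}(oO+\epsilon E)$ to $\bra g\rho^S\ket g$, where $O=\bar g_{100}g_{010}$ and $E=\bar g_{101}g_{011}$. Equations (\ref{gx}) and (\ref{corr}) give
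\begin{align*}
|O|&\le\tfrac12(A_{100}+A_{011})(A_{010}+A_{101})=\tfrac18\big[v_1v_2+v_3(1-u_1u_2)\big],\\
|O+E|&=\big|\bra g(\ket{10}\bra{01}\otimes I)\ket g\big|=\tfrac14v_1v_2 .
\end{align*}
Put $U=u_1u_2$. We have $v_1v_2\le1-|U|$, $v_3\le1$ and $o\ge\epsilon\ge0$. Therefore
\begin{align*}
2\,\mathrm{Re}(oO+\epsilon E)&\le2(o-\epsilon)|O|+2\epsilon|O+E|\\
&\le\tfrac14(o-\epsilon)(2-|U|-U)+\tfrac12\epsilon(1-|U|)\\
&=\tfrac12o-\tfrac12\max\{oU,-\epsilon U\}\ \le\ \tfrac12o-\tfrac12\nu_{12}U .
\end{align*}
The same estimate, with the qubits permuted and $\epsilon=0$, applies to $o_{13}$ and $o_{23}$. By (\ref{corr}), $u_iu_j=\bra gZ_iZ_j\ket g=\sum_x(-1)^{x_i+x_j}|g_x|^2$. Hence
\begin{equation*}
\bra g\rho^S\ket g\le\tfrac12\sum_{i<j}o_{ij}+\sum_xb_x|g_x|^2,\qquad
b_x=p^S_x-\tfrac12\sum_{i<j}(-1)^{x_i+x_j}\nu_{ij}.
\end{equation*}
The signs $(-1)^{x_i+x_j}$ sum to zero over each parity class, so $B_1=P$ and $B_0=1-P$. Condition (\ref{Wcond}) states that $(b_x+b_{\bar x})/2\le P/4$. Summing it over the four pairs gives $1\le2P$, so $B_0\le B_1$. Lemma~\ref{diag} now yields $\sum_xb_x|g_x|^2\le P/4$, which proves the theorem.

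For the corollary, put $p=(1-m)/2$, so that $P=2cp+(1-\ell)m$. Choose $\nu_{13}=\nu_{23}=0$. The requirements on $\nu_{12}$ become
\begin{equation*}
\max\Big\{-sp,\ \frac{(1-\ell)m}2-cp,\ \frac{(3\ell-1)m}2-cp\Big\}\le\nu_{12}\le\min\Big\{cp,\ \frac{(1-\ell)m}2-sp\Big\}.
\end{equation*}
We check that each lower limit is at most each upper limit. This is clear for $-sp$. For the second lower limit, it follows from $m\le2p\le4cp$ and $s\le c$. The third lower limit is at most $cp$, because $(3\ell-1)m\le2cm\le4cp$. It is at most the second upper limit exactly when
\begin{equation*}
(2\ell-1)m\le(2c-1)p .
\end{equation*}
This holds for $q^2\ge1/2$, since then $\ell\le1/2$. It also holds for $m\le1/3$, since then $m\le p$, and $\ell\le c$. Thus (\ref{Wlow}) is an equality, and substitution gives the stated formula. \qed

\section{Proof of Theorem~\ref{thone}}\label{appone}

We use the following elementary fact here and in Appendix~\ref{appmany}.

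\begin{lemma}\label{mono}
Let $h(T)=\max_gh_g(T)$ be continuous on $[T_1,T_2]$. Suppose that at each $T\in(T_1,T_2]$ with $h(T)>\lambda$, some maximizer $g$ has $h_g'(T)<0$. Then $h(T_2)>\lambda$ implies $h(T_1)>h(T_2)$.
\end{lemma}

\begin{proof}
The maximum of $h$ on the interval exceeds $\lambda$. It cannot be attained at any $T>T_1$, because $h\ge h_g>h(T)$ slightly to the left of such a point. So it is attained only at $T_1$.
\end{proof}

Let the last qubit be near the horizon. Its marginal in any $g\in\mathcal G$ is $I/2$, so $\ket g=(\ket{\hat00}+\ket{\hat11})/\sqrt2$ with orthonormal vectors $\ket{\hat0},\ket{\hat1}$ of the other qubits. By (\ref{channel}), $F=\bra g\rho^S\ket g=\mathrm{Tr}(\rho K)$, where
\begin{equation}\label{K}
2K=\begin{pmatrix}c&q\sqrt c\\q\sqrt c&1-\ell\end{pmatrix}\oplus(1-c)\oplus\ell
\end{equation}
on the vectors $\ket{\hat00},\ket{\hat11},\ket{\hat10},\ket{\hat01}$, and $K=0$ on their orthogonal complement. In the examples below we take $g=\phi$, with $\ket{\hat0}=\ket{0\cdots0}$ and $\ket{\hat1}=\ket{1\cdots1}$.

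Let $\mathcal A_y$ be the channel (\ref{channel}) with $q=1$ and $c=y^2$. It multiplies the population of $\ket0$ by $y^2$ and the coherence by $y$. Hence, for every $q$,
\begin{equation}\label{semi}
\Lambda_{c(T_2)}=\mathcal A_y\circ\Lambda_{c(T_1)} .
\end{equation}
It therefore suffices to prove (a) and (b) for $\mathcal A_y$ acting on an arbitrary state $\sigma$, which plays the role of $\rho^S$ at $T_1$.

\emph{Part (a).} Put $\lambda=2y^2(1+y)/(1+3y)$, and take $q=1$, $c=y^2$ in (\ref{K}). On $\ket{\hat00},\ket{\hat11}$, the operator $\frac12(1-y^2)I+\lambda\proj g-K$ equals
\begin{equation*}
\frac{1-y}{2(1+3y)}\begin{pmatrix}(1+2y)^2&-y(1+2y)\\-y(1+2y)&y^2\end{pmatrix}\ge0 .
\end{equation*}
It vanishes on $\ket{\hat10}$ and equals $(1-y^2)/2$ on the remaining space. Thus $\mathrm{Tr}(\sigma K)\le(1-y^2)/2+\lambda f(\sigma)$, which proves (a).

For sharpness, let $4/13\le f_0\le3/4$ and
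\begin{equation*}
\rho=\proj\psi+(1-\|\psi\|^2)\proj{\hat10},\qquad
\ket\psi=\sqrt{2f_0}\,\big[k\ket{\hat00}+(1-k)\ket{\hat11}\big],\qquad k=\frac y{1+3y}.
\end{equation*}
Since $y>1/\sqrt2$, we have $0.22<k\le1/4$, and so $\frac54f_0\le\|\psi\|^2\le\frac43f_0\le1$. Thus $\rho$ is an X-type state with $w=f_0$. As $4/13>(1+\sqrt2)/8$, Theorem~\ref{thX} gives $f(\rho)=f_0$. The state $\rho$ is supported on the kernel of the operator above, so (a) is an equality.

\emph{Part (b).} As in Ref.~\cite{Badziag}, we use the fact that a mixture of local unitaries cannot increase the FEF. The channel $\mathcal A_y$ maps $X,Y,Z,I$ to $yX,\ yY,\ y^2Z,\ I-(1-y^2)Z$. Hence
\begin{equation*}
\mathcal A_y(\sigma)=\mathcal P(\sigma)-\tfrac12(1-y^2)\,\sigma_R\otimes Z .
\end{equation*}
Here $\sigma_R$ is the marginal of the first $N-1$ qubits. The channel $\mathcal P$ applies $I,X,Y,Z$ to the last qubit with probabilities $(1+y)^2/4$, $(1-y^2)/4$, $(1-y^2)/4$, $(1-y)^2/4$. It follows that
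\begin{equation*}
\bra g\mathcal A_y(\sigma)\ket g\le f(\sigma)+\tfrac14(1-y^2)\bra{\hat1}\sigma_R\ket{\hat1}.
\end{equation*}
The vectors $g,X_Ng,Y_Ng,Z_Ng$ lie in $\mathcal G$ and form an orthonormal basis of the span of the four vectors $\ket{\hat\imath j}$. So $\bra{\hat1}\sigma_R\ket{\hat1}\le\min\{1,4f(\sigma)\}$, which proves (b). For $\rho=\proj{\hat1}\otimes I/2$ and $q=1$, Theorem~\ref{thX} gives $f(0)=1/4$ and $f(T_2)=(2-y^2)/4$, so the bound is attained.

\emph{Part (c).} Put $\kappa=1/(3+2\sqrt{2+2c})$. Then $2\theta=1+\kappa c$ and $4\kappa(1+2\kappa c)=(1-\kappa)^2$. Let $L=K-(1+\kappa)\,c\,\partial_cK$. From (\ref{K}),
\begin{equation*}
2(\theta I-L)=\begin{pmatrix}1+2\kappa c&-\frac12(1-\kappa)q\sqrt c\\-\frac12(1-\kappa)q\sqrt c&\kappa q^2c\end{pmatrix}\oplus0\oplus(2\theta+\kappa\ell)\oplus2\theta I .
\end{equation*}
The $2\times2$ block has zero determinant and positive trace. Hence $L\le\theta I$, that is,
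\begin{equation}\label{thr}
(1+\kappa)\,c\,\partial_cF\ge F-\theta(c).
\end{equation}
So $F>\theta(c)$ implies $dF/dT<0$. Lemma~\ref{mono} with $\lambda=\theta(c(T_1))$ proves (c).

If several observers are near the horizon, with any frequencies, apply (\ref{thr}) to each of them, absorbing the other channels into $\rho$. When $F>4/7$, every term of $dF/dT=\sum_jc_j'(T)\,\partial_{c_j}F$ is negative. The ceiling $4/7$ therefore persists.

For sharpness, let $c=c(T_1)$ and $\tau=2\kappa/(1-\kappa)=1/(1+\sqrt{2+2c})$. The kernel of $\theta I-L$ contains $\ket{\hat10}$ and $\ket\psi=\tau q\sqrt c\,\ket{\hat00}+\ket{\hat11}$. Using $c\tau^2+\tau=(1-\tau^2)/2$, we find
\begin{equation*}
2\bra{\hat10}\partial_cK\ket{\hat10}=-1,\qquad2\bra\psi\partial_cK\ket\psi=\tfrac12q^2(3-\tau^2)-1 .
\end{equation*}
The second quantity is positive for $q^2\ge7/10$, because $\tau^2<1/7$. A suitable mixture of these two states therefore has $\partial_cF$ negative and arbitrarily close to zero. For this mixture (\ref{thr}) is an equality, so $F$ is arbitrarily close to $\theta(c)>1/2$. Finally, $F>1/2$ implies $p^S_{0\cdots0}+p^S_{1\cdots1}>1/2$, and so $f=F$ near $T_1$ by Example~\ref{ex1}. \qed

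\section{Proof of Theorem~\ref{thmany}}\label{appmany}

Put $t=-\ln c(T)$, which increases with $T$. By (\ref{semi}), $\sigma=\rho^S$ obeys $d\sigma/dt=\sum_j\mathcal L_j(\sigma)$ for all values of the $q_j$. The sum runs over the $n$ observers near the horizon, and
\begin{equation*}
\mathcal L_j(\sigma)=J_j\sigma J_j^\dagger-\tfrac12\{J_j^\dagger J_j,\sigma\},\qquad J=\ket1\bra0 .
\end{equation*}

\begin{lemma}\label{pair}
Let $N\ge3$, let $\sigma$ be any state, and let $g\in\mathcal G$ attain $F=\bra g\sigma\ket g=f(\sigma)$. For any two different qubits $i,j$,
\begin{equation*}
\bra g(\mathcal L_i+\mathcal L_j)(\sigma)\ket g\le(1+\delta)\big(\tfrac12-F\big),\qquad\delta=\tfrac12v_iv_j\in[0,\tfrac12].
\end{equation*}
\end{lemma}

\begin{proof}
Label the two qubits $1$ and $2$. Local phase rotations commute with the $\mathcal L_j$, so we may assume $\varphi_1=\varphi_2=0$. The Bloch vector of $\ket{a_j}$ is then $(v_j,0,u_j)$. Define
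\begin{equation*}
\ket{\xi_j}=\sqrt2\,J_j^\dagger\ket g=\tfrac1{\sqrt2}(X_j+iY_j)\ket g .
\end{equation*}
These are unit vectors orthogonal to $g$, and $\langle\xi_1|\xi_2\rangle=\delta$ by (\ref{corr}). Since $J^\dagger J=(I+Z)/2$,
\begin{equation}\label{rate}
\bra g(\mathcal L_1+\mathcal L_2)(\sigma)\ket g=\tfrac12\sum_{j=1,2}\bra{\xi_j}\sigma\ket{\xi_j}-F-\tfrac12\,\mathrm{Re}\bra g\sigma(Z_1+Z_2)\ket g .
\end{equation}

The vector $e^{i\varepsilon Y_j}\ket g$ lies in $\mathcal G$ for all real $\varepsilon$, and $g$ is a maximizer. Differentiating at $\varepsilon=0$ gives $\mathrm{Re}\bra g\sigma\,iY_j\ket g=0$. In (\ref{rate}) we may therefore replace $(Z_1+Z_2)\ket g$ by
\begin{equation*}
\ket z=(Z_1+Z_2-iv_1u_2Y_1-iv_2u_1Y_2)\ket g .
\end{equation*}
Traceless one-qubit operators have zero expectation in $g$. Together with (\ref{corr}), this gives $\langle g|z\rangle=0$ and
\begin{gather*}
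\sqrt2\,\langle\xi_1|z\rangle=v_1u_2-v_1u_2=0,\qquad\sqrt2\,\langle\xi_2|z\rangle=v_2u_1-v_2u_1=0,\\
\|z\|^2=2+2u_1u_2+v_1^2u_2^2+v_2^2u_1^2=4(1-\delta^2)-(1-u_1u_2)^2\le4(1-\delta^2).
\end{gather*}

Let $p=\bra z\sigma\ket z/\|z\|^2$, with $p=0$ if $z=0$. The operator $\proj{\xi_1}+\proj{\xi_2}$ has norm $1+\delta$, and its support is orthogonal to both $g$ and $z$. Hence
\begin{equation*}
\sum_{j=1,2}\bra{\xi_j}\sigma\ket{\xi_j}\le(1+\delta)(1-F-p).
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
|\bra g\sigma\ket z|\le\|z\|\sqrt{Fp}\le2\sqrt{(1-\delta)F\,(1+\delta)p}\le(1-\delta)F+(1+\delta)p .
\end{equation*}
Insert these two estimates into (\ref{rate}). The terms in $p$ cancel, and what remains is $(1+\delta)(1/2-F)$.
\end{proof}

We have $\sum_j\mathcal L_j=\frac1{n-1}\sum_{i<j}(\mathcal L_i+\mathcal L_j)$, with $n(n-1)/2$ pairs in the sum. By Lemma~\ref{pair}, at any temperature where $f>1/2$, a maximizer $g$ satisfies
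\begin{equation*}
\frac{dF}{dt}\le-\frac n2\Big(F-\frac12\Big),
\end{equation*}
where the derivative is taken at fixed $g$. For any $a<n/2$, the functions $h_g=e^{at}(\bra g\rho^S\ket g-1/2)$ thus satisfy the hypothesis of Lemma~\ref{mono} with $\lambda=0$. It follows that
\begin{equation*}
c(T_2)^{-a}\big[f(T_2)-\tfrac12\big]<c(T_1)^{-a}\big[f(T_1)-\tfrac12\big].
\end{equation*}
Letting $a\to n/2$ proves (\ref{many}).

For sharpness, take all $q_j=1$, with the last qubit among those near the horizon. For the initial state $(1-\varepsilon)\proj{1\cdots11}+\varepsilon\proj{1\cdots10}$ with $0<\varepsilon\le1/2$, Example~\ref{ex1} gives $f(T)=(1-\varepsilon c)/2$. This increases with $T$ and is arbitrarily close to $1/2$, so the threshold cannot be lowered.

For the initial state $\alpha\ket{0\cdots0}+\sqrt{1-\alpha^2}\,\ket{1\cdots1}$ with small $\alpha>0$, Example~\ref{ex1} gives
\begin{equation*}
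f(T)-\tfrac12=\alpha\,c^{n/2}+O(\alpha^2).
\end{equation*}
The ratio of the two sides of (\ref{many}) tends to one as $\alpha\to0$, so the exponent cannot be increased. \qed

\begin{thebibliography}{99}
\bibitem{Bennett} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and W. K. Wootters, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A \textbf{60}, 1888 (1999).
\bibitem{Xu} J. Xu, \emph{Multipartite fully entangled fraction}, arXiv:1506.04550.
\bibitem{Acin} A. Ac\'{\i}n, D. Bru\ss, M. Lewenstein, and A. Sanpera, Phys. Rev. Lett. \textbf{87}, 040401 (2001).
\bibitem{Guhne} O. G\"uhne and G. T\'oth, Phys. Rep. \textbf{474}, 1 (2009).
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Alsing} P. M. Alsing, I. Fuentes-Schuller, R. B. Mann, and T. E. Tessier, Phys. Rev. A \textbf{74}, 032326 (2006).
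\bibitem{Bruschi} D. E. Bruschi, J. Louko, E. Mart\'{\i}n-Mart\'{\i}nez, A. Dragan, and I. Fuentes, Phys. Rev. A \textbf{82}, 042332 (2010).
\bibitem{Badziag} P. Badzi\c{a}g, M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A \textbf{62}, 012311 (2000).
\bibitem{Wu} S.-M. Wu, X.-W. Fan, R.-D. Wang, H.-Y. Wu, X.-L. Huang, and H.-S. Zeng, J. High Energy Phys. \textbf{11} (2023) 232.
\bibitem{Huang} Z. Huang, \emph{Exact teleportation bounds for fermionic Hawking thermality beyond the single-mode approximation}, arXiv:2611.05773.
\bibitem{Mi} G.-W. Mi, X. Huang, S.-M. Fei, and T. Zhang, \emph{Impact of the Hawking effect on the fully entangled fraction of three-qubit states in Schwarzschild spacetime}, arXiv:2412.02927.
\bibitem{Rau} S. Vinjanampathy and A. R. P. Rau, \emph{Generalized X states of N qubits and their symmetries}, arXiv:1005.4656.
\end{thebibliography}

\end{document}
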